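\documentclass[11pt,leqno]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,xspace}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\pE}{\widetilde{\mathbf E}}
\newcommand{\bU}{\boldsymbol{U}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\cut}{\mathrm{cut}}
\newcommand{\balsep}{\textsc{BalancedSeparator}\xspace}
\newcommand{\scut}{\textsc{UniformSparsestCut}\xspace}

\title{A Short Proof of Constant Factor Lasserre Gaps\\ for Graph Partitioning}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Balanced Separator and Uniform Sparsest Cut both ask for a cut that has few edges relative to the sizes of its sides. Guruswami, Sinop and Zhou proved that, for both problems, $\Omega(N)$ rounds of the Lasserre hierarchy on $N$-vertex graphs of constant degree leave an integrality gap bounded away from $1$.

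We give a short proof of their result. The instance is the incidence graph of literals and constraints in a random 4-XOR formula, with leaves attached to the literals. The analysis compares two polynomials in one variable, and a general lemma about graphs handles the very unbalanced cuts. No auxiliary expanders or cliques are used. The constants also improve: the gap for Uniform Sparsest Cut is at least $1.15$, and the SDP solution is an exact bisection.
\end{abstract}

\section{Introduction}

Many algorithms begin by cutting a graph into two large pieces along few edges. The following two problems are the usual ways to make this task precise. For a graph $G=(V,E)$ and $S\subseteq V$, we write $N=|V|$ and $\bar S=V\setminus S$, and we let $\cut_G(S)$ count the edges between $S$ and $\bar S$. All graphs are simple and unweighted.

\begin{definition}
For $0<\tau\le 1/2$, the $\tau$ vs.\ $1-\tau$ \balsep problem is to minimize $\cut_G(S)$ subject to $\tau N\le |S|\le(1-\tau)N$. The \scut problem is to minimize the sparsity $\cut_G(S)/(|S||\bar S|)$ over all nonempty proper subsets $S$ of $V$.
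\end{definition}

Semidefinite programming approximates \scut within $O(\sqrt{\log N})$ and gives a bicriteria approximation of the same quality for \balsep \cite{ARV09}. Amb\"uhl, Mastrolilli and Svensson \cite{AMS11} excluded an approximation scheme for \scut unless SAT has randomized subexponential algorithms. A recent preprint \cite{Ope26} presents a proof that every constant factor is NP-hard. Its reduction has polynomial blowup and produces weighted graphs, and it does not address linearly many rounds of an SDP hierarchy.

For the Lasserre hierarchy \cite{Las02}, the first gaps are due to Guruswami, Sinop and Zhou \cite{GSZ14}. They hold for $\Omega(N)$ rounds on graphs of constant degree. For \balsep with $0.45<\tau<0.5$, the gap is $4(3\tau-\tau^3)/5-O(1/M)$, which is below $1.1$. Here $M$ is a large constant, and the SDP solution has balance $1/2-O(1/M)$. For \scut the gap is $1+1/(100M)$, and the proof takes $M>10^{20}$.

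The closest later work is by Kothari, O'Donnell and Schramm \cite{KOS19}. They extend the lower bounds of \cite{KMOW17} to constraint satisfaction problems with a cardinality constraint. As an application they get a gap of $5/4-\eps$ for minimum bisection at $\Omega(N)$ rounds. This constant is better than ours for $\tau=1/2$, but their theorem does not cover \scut.

\subsection{Our results}

We reprove both theorems of \cite{GSZ14}, for the same relaxations and with larger constants.

\begin{theorem}[informal]\label{thm:inf-bs}
For $1/3\le\tau\le1/2$, linearly many Lasserre rounds have a gap of at least $4.6\,\tau(1-\tau)>1$ for $\tau$ vs.\ $1-\tau$ \balsep on graphs of constant degree.
\end{theorem}

\begin{theorem}[informal]\label{thm:inf-sc}
Linearly many Lasserre rounds have a gap of at least $1.15$ for \scut on graphs of constant degree.
\end{theorem}

For $\tau>0.45$ the first bound exceeds $1.13$, so it implies the bound of \cite{GSZ14} on their whole range. Apart from the inequalities of Markov and Hoeffding, we quote one result, the Grigoriev--Schoenebeck lower bound for random XOR formulas. This is also the starting point of \cite{GSZ14}, with arity three in place of four.

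\subsection{Our techniques}

The graph of \cite{GSZ14} has a clique for each literal and an auxiliary expander, and the analysis must account for cuts that break these pieces. Two more expanders and a four-step analysis of the possible cuts then lead to \scut. We replace this by three short arguments.

\emph{Stars.} Four bits of odd parity always split three against one. A star on four such bits can therefore be cut at cost $1$, whereas four random bits cost $5/4$ on average. We pair each star with the star on the negated literals, which makes the balance constraint an identity.

\emph{Stable cuts.} We bound the minimum of $\cut(S)-h|S||\bar S|/N$ over all sets $S$, for a constant $h\le1$. In a minimizer, every vertex sides with at least half of its neighbors. Thus leaves suffice to give weight to a literal, and the cut can be estimated from one number, the fraction of literals in $S$.

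\emph{Removing the additive error.} This estimate loses $O(\eps N)$ edges, so it says nothing about tiny sets. We show that any graph satisfying such an estimate can be rewired slightly so that the estimate holds with no additive loss.

Several ingredients are borrowed. Reducing random formulas to bisection goes back to Feige \cite{Fei02}, and carrying Lasserre solutions through reductions to \cite{Sch08,Tul09}. The star is a parity gadget of the kind studied by Trevisan, Sorkin, Sudan and Williamson \cite{TSSW00}. Such gadgets are applied to 4-XOR for bisection problems in \cite{KOS19}, where the idea is described as folklore. Keeping both literals of each variable, and deleting edges at vertices of high degree, follow \cite{GSZ14}. The first half of Lemma~\ref{lem:repair} is a form of expander decomposition (see \cite{KVV04,SW19}), and the objective it uses is known in clustering as the constant Potts model \cite{TVN11}. Our contribution is a version of the reduction that handles all cut sizes in one calculation, together with the rewiring step.

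\section{Lasserre SDPs}

We recall the hierarchy, the relaxations considered in \cite{GSZ14}, and the lower bound for XOR.

\subsection{Lasserre hierarchy relaxation}\label{sec:moment}

Consider a program in $0/1$ variables $z_v$, $v\in V$, and write $z_T=\prod_{v\in T}z_v$. Its $r$-round relaxation replaces each monomial $z_T$ with $|T|\le2r$ by a real variable $y_T$. It requires that $y_\emptyset=1$ and that the moment matrix $(y_{T\cup T'})_{|T|,|T'|\le r}$ be positive semidefinite. For each linear constraint $\sum_{|R|\le1}Q_Rz_R\ge0$, it requires the same of the matrix $(\sum_RQ_R\,y_{R\cup T\cup T'})_{|T|,|T'|<r}$.

\subsection{Lasserre SDPs for graph partitioning}

The relaxations in \cite{GSZ14} fix the size of the cut exactly. An \emph{$r$-round solution of balance $\sigma$} is a family of vectors $\bU_T$, for $T\subseteq V$ with $|T|\le r$, such that
\begin{equation}\label{eq:sdp}
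\begin{gathered}
\langle\bU_T,\bU_{T'}\rangle\text{ is nonnegative and depends only on }T\cup T',\\
\norm{\bU_\emptyset}^2=1,\qquad \sum_{v\in V}\bU_{\{v\}}=\sigma N\,\bU_\emptyset .
\end{gathered}
\end{equation}
Its \emph{cost} on $G$ is $\sum_{uv\in E}\norm{\bU_{\{u\}}-\bU_{\{v\}}}^2$. The relaxation $\Psi_1$ of \balsep minimizes the cost over solutions with $\tau\le\sigma\le1-\tau$. The relaxation $\Psi_2$ of \scut minimizes the cost divided by $\sigma(1-\sigma)N^2$, over solutions with $0<\sigma<1$. In both, $\sigma N$ is an integer. Note that \eqref{eq:sdp} does not involve the edges of $G$.

\subsection{Lasserre gaps for 4-XOR}

\begin{definition}
The \emph{literals} on $\{0,1\}^n$ are the $2n$ functions $x_i$ and $1-x_i$. A 4-XOR \emph{constraint} $C$ is a tuple $(\ell_1,\ell_2,\ell_3,\ell_4)$ of literals on four distinct variables. We also write $C$ for the function $\ell_1\oplus\ell_2\oplus\ell_3\oplus\ell_4$, and say that $x$ satisfies $C$ if $C(x)=1$. A \emph{random formula} $\Phi$ consists of $m$ independent, uniformly random constraints.
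\end{definition}

The degree of a function on $\{0,1\}^n$ is the degree of its multilinear polynomial. We state the lower bound in terms of pseudoexpectations. In this language it is also the case of 4-XOR in \cite[Theorem~1.2]{KMOW17}.

\begin{theorem}[\cite{Gri01,Sch08}]\label{thm:xor}
For every integer $\beta\ge1$ there is $\eta>0$ such that, for a random formula $\Phi$ with $m=\beta n$ constraints, the following holds with probability $1-o(1)$. There is a linear functional $\pE$ on the real functions on $\{0,1\}^n$ with
\begin{enumerate}
\item[(i)] $\pE[1]=1$;
\item[(ii)] $\pE[f^2]\ge0$ for every $f$ of degree at most $\eta n$;
\item[(iii)] $\pE[C]=1$ for every constraint $C$ of $\Phi$.
\end{enumerate}
\end{theorem}

Applying (ii) to $\sqrt g$ shows that
\begin{equation}\label{eq:local}
\pE[g]\ge0\quad\text{whenever $g\ge0$ and $g$ depends on at most $\eta n$ variables.}
\end{equation}

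\section{Gaps for \balsep}\label{sec:bs}

Here is the precise form of Theorem~\ref{thm:inf-bs}.

\begin{theorem}\label{thm:bs}
For infinitely many $N$ there is an $N$-vertex graph of maximum degree $O(1)$ with the following properties. It has an $\Omega(N)$-round solution of balance $1/2$ and cost at most $N/5$. For every $1/3\le\tau\le1/2$, each $\tau$ vs.\ $1-\tau$ balanced separator cuts at least $4.6\,\tau(1-\tau)\cdot N/5$ edges. The implied constants are absolute.
\end{theorem}

We describe the reduction and deduce the theorem from three lemmas, which are proved afterwards. Throughout, $\eps\le10^{-4}$ is a positive constant with $1/\eps$ an integer, $\beta=3/\eps^2$, and $\Phi$ is a random formula with $m=\beta n$ constraints, where $n$ is large.

\subsection{Reduction}

The graph $H_\Phi$ has three kinds of vertices.
\begin{itemize}
\item Each of the $2n$ literals is a vertex.
\item Each literal has $4\beta-1$ \emph{leaves}, which are adjacent only to that literal.
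\item Each constraint $(\ell_1,\dots,\ell_4)$ has two \emph{centers}. One is adjacent to $\ell_1,\dots,\ell_4$, and the other to $1-\ell_1,\dots,1-\ell_4$.
\end{itemize}
Literals and leaves together number $8m$, and there are $2m$ centers. So $N=10m$, and one fifth of the vertices are centers.

\begin{proof}[Proof of Theorem~\ref{thm:bs} from Lemmas~\ref{lem:comp}, \ref{lem:sound} and \ref{lem:degree}]
For large $n$, the conclusions of the three lemmas hold together with positive probability. Fix such a formula $\Phi$, and let $H$ be the constant-degree subgraph of $H_\Phi$ given by Lemma~\ref{lem:degree}. Deleting edges cannot raise the cost of the solution of Lemma~\ref{lem:comp}. Since at most $\eps N$ edges were deleted, Lemma~\ref{lem:sound} gives
\begin{equation}\label{eq:H}
\cut_H(S)\ge0.93\,\frac{|S||\bar S|}{N}-3\eps N\qquad\text{for all }S\subseteq V.
\end{equation}
If $\tau N\le|S|\le(1-\tau)N$, the right side is at least $(0.93\,\tau(1-\tau)-3\eps)N$. This is at least $0.92\,\tau(1-\tau)N$, because $\tau(1-\tau)\ge2/9$.
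\end{proof}

\subsection{Completeness: a good SDP solution}

\begin{lemma}[Completeness]\label{lem:comp}
With probability $1-o(1)$, the graph $H_\Phi$ has a $\lfloor\eta n/6\rfloor$-round solution of balance $1/2$ and cost at most $N/5$, in which $\norm{\bU_{\{u\}}-\bU_{\{v\}}}^2\le1$ for all vertices $u,v$.
\end{lemma}

\begin{proof}
Take $\pE$ from Theorem~\ref{thm:xor} and let $r=\lfloor\eta n/6\rfloor$. We give each vertex $v$ a function $f_v\colon\{0,1\}^n\to\{0,1\}$. A literal $\ell$ and its leaves get $\ell$. A center gets the majority of its first three literals. Opposite literals get complementary functions, and so do the two centers of a constraint. Hence
\begin{equation}\label{eq:half}
\sum_v f_v=N/2\quad\text{identically.}
\end{equation}

Let $f_T=\prod_{v\in T}f_v$, a function of at most $3|T|$ variables. By (ii), the matrix $(\pE[f_Tf_{T'}])_{|T|,|T'|\le r}$ is positive semidefinite, so it is the Gram matrix of some vectors $\bU_T$. Its entries equal $\pE[f_{T\cup T'}]$, and they are nonnegative by \eqref{eq:local}. Also $\norm{\bU_\emptyset}^2=1$, and
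\[
\Bigl\lVert\sum_v\bU_{\{v\}}-\tfrac N2\bU_\emptyset\Bigr\rVert^2=\pE\Bigl[\Bigl(\sum_vf_v-\tfrac N2\Bigr)^2\Bigr]=0 .
\]
This verifies \eqref{eq:sdp}. For any two vertices, $\norm{\bU_{\{u\}}-\bU_{\{v\}}}^2=\pE[(f_u-f_v)^2]$, which is at most $1$ by \eqref{eq:local}.

Edges at leaves cost nothing. Let $v$ be a center of a constraint $C$, and put $g=\sum_{\ell}(f_v-\ell)^2$, summed over the four neighbors of $v$. We always have $g\le2$. When $C$ is satisfied, exactly three of the four neighbors share a value, and $f_v$ takes that value, so $g=1$. Thus $g\le2-C$, and $\pE[g]\le1$ by \eqref{eq:local} and (iii). There are $N/5$ centers, so the cost is at most $N/5$.
\end{proof}

The numbers $y_T=\pE[f_T]$ are also feasible, with the same cost, in the formulation of Section~\ref{sec:moment}. Indeed, by \eqref{eq:half}, the matrix of either constraint in $\tau N\le\sum_vz_v\le(1-\tau)N$ is $(1/2-\tau)N$ times a principal submatrix of the moment matrix.

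\subsection{Soundness: a bound for integral solutions}

Call a set $S$ \emph{stable} if every vertex of the graph has at least half of its neighbors on its own side of $(S,\bar S)$.

\begin{observation}\label{obs:stable}
In any $N$-vertex graph and for any $0\le h\le1$, a set that minimizes $\cut(S)-h|S||\bar S|/N$ over all $S\subseteq V$ is stable.
\end{observation}

\begin{proof}
Otherwise, moving some vertex to the other side lowers $\cut(S)$ by at least $1$, while $|S||\bar S|$ changes by at most $N-1$.
\end{proof}

For soundness we need just one property of the random formula.

\begin{lemma}\label{lem:binomial}
With probability $1-o(1)$, the following holds for every set $A$ of literals and every $0\le j\le4$. If $p=|A|/(2n)$, then the fraction of centers with exactly $j$ neighbors in $A$ is within $\eps$ of $b_j=\binom4jp^j(1-p)^{4-j}$.
\end{lemma}

\begin{proof}
Fix $A$ and $j$. The fraction is an average of $m$ independent variables with values in $[0,1]$, one for each constraint. The neighbors of a center are distributed as four independent uniform literals conditioned on having distinct variables, an event of probability at least $1-6/n$. So the expected fraction is within $6/n\le\eps/2$ of $b_j$. By Hoeffding's inequality, the claim fails with probability at most $2e^{-\eps^2m/2}=2e^{-3n/2}$. There are $5\cdot4^n$ pairs $(A,j)$, and $4<e^{3/2}$.
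\end{proof}

\begin{lemma}[Soundness]\label{lem:sound}
With probability $1-o(1)$, every $S\subseteq V$ satisfies
\[
\cut_{H_\Phi}(S)\ge0.93\,\frac{|S||\bar S|}{N}-2\eps N .
\]
\end{lemma}

\begin{proof}
Assume the conclusion of Lemma~\ref{lem:binomial}. By Observation~\ref{obs:stable}, it suffices to treat a stable set $S$. Let $p$ be the fraction of literals that lie in $S$. Replacing $S$ by $\bar S$ if necessary, assume $p\le1/2$. Put $q=1-p$ and $t=q-p\in[0,1]$, so that $t^2=1-4pq$.

A center with $j$ neighbors in $S$ meets at least $\min(j,4-j)$ cut edges. Since $b_1+2b_2+b_3=4pq(1+pq)$, we get
\begin{equation}\label{eq:edges}
\frac{\cut_{H_\Phi}(S)}N\ge c-\eps,\qquad\text{where }c=\tfrac45\,pq(1+pq).
\end{equation}

By stability, each leaf is on the side of its literal, and each center in $S$ has at least two neighbors in $S$. Since $b_2+b_3+b_4=p+pq(3pq-t)$, the density $\mu=|S|/N$ satisfies
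\[
\mu\le\tfrac45\,p+\tfrac15(b_2+b_3+b_4)+\eps=p+\tfrac15\,pq(3pq-t)+\eps .
\]
The concave function $\mu(1-\mu)$ lies below its tangent at $p$. Therefore
\[
\mu(1-\mu)\le pq+t(\mu-p)\le pq+\tfrac15\,pq(3tpq-t^2)+\eps=c+\tfrac35\,t\,p^2q^2+\eps .
\]
Finally, $tpq=t(1-t^2)/4\le1/(6\sqrt3)<1/10$ and $pq\le5c/4$. So $\mu(1-\mu)\le\frac{43}{40}c+\eps$. As $40/43>0.93$, this gives $c\ge0.93\,\mu(1-\mu)-\eps$, and \eqref{eq:edges} completes the proof.
\end{proof}

\subsection{A constant-degree instance}

\begin{lemma}\label{lem:degree}
With probability at least $3/5$, one can delete at most $\eps N$ edges of $H_\Phi$ so that all degrees become at most $K+4\beta$, where $K=8\beta/\eps$.
\end{lemma}

\begin{proof}
Whenever a literal is adjacent to more than $K$ centers, delete all its edges to centers. To count the deleted edges, condition on one constraint and consider one of its eight edges, ending at a literal $\ell$. Each other constraint gives $\ell$ one adjacent center with probability $4/n$, and none otherwise. By Markov's inequality, the edge is deleted with probability at most $4\beta/K=\eps/2$. The expected number of deleted edges is thus at most $4\eps m=\frac25\eps N$. Now apply Markov's inequality again.
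\end{proof}

\section{Gaps for \scut}

We now prove Theorem~\ref{thm:inf-sc} in the following form.

\begin{theorem}\label{thm:sc}
For infinitely many $N$ there is an $N$-vertex graph of maximum degree $O(1)$ in which every cut has sparsity at least $0.928/N$, while the $\Omega(N)$-round relaxation $\Psi_2$ has a solution of balance $1/2$ and value at most $0.804/N$. In particular, the integrality gap exceeds $1.15$.
\end{theorem}

All that remains is to remove the term $3\eps N$ from \eqref{eq:H}. The next lemma does this for an arbitrary graph.

\begin{lemma}\label{lem:repair}
Let $L\ge5$ be an integer and let $5/L\le h\le1$. Let $H$ be an $N$-vertex graph of maximum degree $\Delta$ in which $\cut_H(S)\ge h|S||\bar S|/N-N/L^3$ for all $S$. Then there is a graph $G$ on the same vertices, with maximum degree at most $\max(\Delta+1,L)$ and with at most $4N/L$ edges outside $H$, such that
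\[
\cut_G(S)\ge\Bigl(h-\frac5L\Bigr)\frac{|S||\bar S|}N\qquad\text{for all }S.
\]
\end{lemma}

\begin{proof}
We first find a large induced subgraph with no sparse cut. For a partition of $V$ into any number of parts, let $e$ count the edges of $H$ between different parts, and let $s$ count the unordered pairs of vertices in different parts. Choose a partition that minimizes $e-(h-1/L)s/N$. Let $X$ be a largest part and let $W=V\setminus X$. Splitting $X$ cannot lower the objective, so
\begin{equation}\label{eq:core}
\cut_{H[X]}(A)\ge\Bigl(h-\frac1L\Bigr)\frac{|A||X\setminus A|}N\qquad\text{for all }A\subseteq X.
\end{equation}
Comparing with the partition that has one part gives $e\le(h-1/L)s/N$. On the other hand, form $S$ by taking each part independently with probability $1/2$. Averaging the hypothesis over $S$ gives $e/2\ge hs/(2N)-N/L^3$. Together these two bounds yield $s\le2N^2/L^2$. Every vertex is separated from at least $|W|$ others, so $N|W|\le2s$, and hence $|W|\le4N/L^2$.

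To build $G$, start from $H[X]$ and join each $w\in W$ to $L$ vertices of $X$, using each vertex of $X$ at most once. This is possible because $L|W|\le4N/L\le N-4N/L^2\le|X|$. The bounds on the degree and on the number of new edges follow.

By Observation~\ref{obs:stable}, it suffices to prove the cut bound for a set $S$ that is stable in $G$. Each $w\in S\cap W$ then has at least $L/2$ neighbors in $S\cap X$, and these neighborhoods are disjoint. Thus $|S|\le(1+2/L)|S\cap X|$, and likewise $|\bar S|\le(1+2/L)|\bar S\cap X|$. By \eqref{eq:core},
\[
\cut_G(S)\ge\frac{h-1/L}{(1+2/L)^2}\cdot\frac{|S||\bar S|}N\ge\Bigl(h-\frac5L\Bigr)\frac{|S||\bar S|}N,
\]
where the last step uses $(1+2/L)^{-2}\ge1-4/L$ and $h\le1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sc}]
Let $L=4000$, and take the graph $H$ of Section~\ref{sec:bs} with $\eps=1/(3L^3)$. By \eqref{eq:H}, Lemma~\ref{lem:repair} applies with $h=0.93$ and produces a graph $G$ of constant degree.

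\emph{Completeness.} The vertex set has not changed, so the solution of Lemma~\ref{lem:comp} is still feasible. Each new edge adds at most $1$ to its cost, which is therefore at most $N/5+4N/L=0.201N$. Dividing by $N^2/4$ gives a value of at most $0.804/N$ in $\Psi_2$.

\emph{Soundness.} By Lemma~\ref{lem:repair}, every cut of $G$ has sparsity at least $(0.93-5/L)/N>0.928/N$.
\end{proof}

\end{document}
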